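\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent{\bf #1} {\it #2}}

\title{\bf Drawing cone spherical metrics\\ on a prescribed Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small {\bf Abstract:} We prove that every compact Riemann surface of
genus $g\geq1$ carries a Strebel differential with arbitrarily prescribed
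residues and orders of zeroes, provided that there are enough zeroes and one of
them has odd order. It suffices to have $28g-14$ zeroes of odd order. For
$g\geq2$ and large orders, $4g$ zeroes suffice, while $4g-4$ are necessary, and
the parity condition cannot be dropped. This gives cone spherical metrics with
prescribed angles and dihedral monodromy in every conformal class.}

\section{Introduction}
A {\it cone spherical metric} on a compact Riemann surface is a conformal metric
of curvature one with finitely many conical singularities. The existence problem
for these metrics has been approached from two sides.

\medskip
\noindent$\bullet$ One may fix the Riemann surface and the singular points and
solve the curvature equation, as in Bartolucci-De Marchis-Malchiodi \cite{BDM}
and Chen-Lin \cite{CL}. These results require a non-resonance condition on the
angles and do not control the monodromy.

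\medskip
\noindent$\bullet$ One may prescribe only the angles and build the surface by
cutting and pasting, as in Mondello-Panov \cite{MP}, Eremenko \cite{Er},
Song-Cheng-Li-Xu \cite{SCLX} and Gendron-Tahar \cite{GT3}. Then the conformal
structure is not controlled.

\medskip
Song-Cheng-Li-Xu attached a cone spherical metric to each Strebel differential.
They asked which residues and orders of zeroes can occur together
\cite[Question 1.7]{SCLX}, and settled the case of simple zeroes
\cite[Theorem 1.8]{SCLX}. Gendron-Tahar \cite{GT1,GT2,GT3} then answered the
question completely, and Lu-Xu \cite{LX} computed the dimensions of the
corresponding spaces of metrics. These existence theorems produce a differential
on {\it some} Riemann surface. The content of the present paper can be summarized
as follows.

\medskip
\noindent{\it If there are enough zeroes, not all of even order, then the Riemann
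surface can be prescribed along with the residues and the orders of the zeroes.}

\subsection{Strebel differentials on a given surface}
Throughout, $X$ is a compact connected Riemann surface of genus $g\geq1$, and
$\M_g$ is the moduli space. As in \cite{SCLX}, a {\it Strebel differential} on $X$
is a quadratic differential with $n\geq1$ double poles and no other poles, whose
critical horizontal trajectories form a connected graph cutting $X$ into $n$
discs, one around each pole. At the $j$-th pole it has leading term
$-a_j^2\,dz^2/z^2$ with $a_j>0$, and $\alpha=(a_1,\dots,a_n)$ is its {\it residue
vector}. The orders of its zeroes form its {\it zero partition}
$\lambda=(m_1,\dots,m_\ell)$, a partition of $2n+4g-4$. In particular, the number
of odd parts of $\lambda$ is even.

\begin{defn}
Let $\alpha\in(\R_{>0})^n$ and let $\lambda$ be a partition of $2n+4g-4$. The pair
$(\alpha,\lambda)$ is {\it realized on $X$} if some Strebel differential on $X$
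has residue vector $\alpha$ and zero partition $\lambda$.
\end{defn}

This property depends on $X$. For instance, $\lambda=(1,1)$ occurs on the
hexagonal torus but not on the square torus \cite[Example 3.2]{SCLX}. Our main
result is the following.

\begin{thm}\label{thm:main}
For every $X$ there is an integer $N=N(X)$ with the following property. Let
$\lambda$ be a partition of $2n+4g-4$ having an odd part, and suppose that
\begin{itemize}
\item[\rm(a)] $\lambda$ has at least $N$ parts, or
\item[\rm(b)] at least $\max(4g,5)$ parts of $\lambda$ are greater than or equal
to $N$.
\end{itemize}
Then $(\alpha,\lambda)$ is realized on $X$ for every $\alpha\in(\R_{>0})^n$. The
same $N$ can be used for all $X$ in a compact subset of $\M_g$.
\end{thm}

If we count only the odd parts, a different construction gives an explicit bound
that is valid on the whole of $\M_g$.

\begin{thm}\label{thm:uniform}
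If a partition $\lambda$ of $2n+4g-4$ has at least $28g-14$ odd parts, then
$(\alpha,\lambda)$ is realized on every $X$ of genus $g$ for every
$\alpha\in(\R_{>0})^n$. In particular, this holds for $\lambda=(1,\dots,1)$ when
$n\geq12g-5$.
\end{thm}

The next theorem shows that $4g$ cannot be replaced by $4g-5$ in Theorem
\ref{thm:main}(b), that the bound of Theorem \ref{thm:uniform} has the right order
of growth, and that no number of zeroes makes up for the absence of an odd part.

\begin{thm}\label{thm:sharp}
Let $g\geq2$.
\begin{itemize}
\item[\rm(a)] If $\lambda$ has an odd part and fewer than $4g-4$ parts, then for
each $\alpha$ the surfaces on which $(\alpha,\lambda)$ is realized form a null set
in $\M_g$.
\item[\rm(b)] There is a null set $\mathcal E\subset\M_g$ with the following
property. For every $X\notin\mathcal E$ and every $n$ there is $\eps>0$ such that
each Strebel differential on $X$ with $a_2+\dots+a_n<\eps a_1$ has a zero of odd
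order.
\end{itemize}
\end{thm}

Theorems \ref{thm:main} and \ref{thm:sharp} together give a characterization.

\begin{cor}
For almost every $X$ of genus $g\geq2$, a partition with at least $N(X)$ parts is
realized on $X$ with every residue vector if and only if it has an odd part.
\end{cor}

\begin{rem}
Our proof does not compute $N(X)$, and we do not know whether $N(X)$ is bounded on
$\M_g$. We also leave open the range of $4g-4$ to $4g-1$ large parts, and the
exact set of surfaces which carry the partition $(1,\dots,1)$ when $n<12g-5$.
\end{rem}

\subsection{Cone spherical metrics in a given conformal class}
By \cite[Theorem 1.2]{SCLX}, if $q$ is a Strebel differential, then
$\exp\big(\int^z\sqrt{-q}\big)$ is a developing map of a cone spherical metric.
This metric has angle $2\pi a$ at a pole of residue $a$ and angle $(m+2)\pi$ at a
zero of order $m$, and its monodromy lies in ${\rm U}(1)\rtimes\Z_2$. Hence we
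obtain

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main} or Theorem \ref{thm:uniform}, the
given Riemann surface $X$ carries a cone spherical metric with monodromy in
${\rm U}(1)\rtimes\Z_2$ whose cone angles are
\[ 2\pi a_1,\ \dots,\ 2\pi a_n,\ (m_1+2)\pi,\ \dots,\ (m_\ell+2)\pi . \]
Here an angle $2\pi$ stands for a marked smooth point.
\end{cor}

To hit $X$ exactly, we draw a family of metric ribbon graphs whose surfaces
approximate a small ball around $X$ in Teichm\"uller space, and then use the
Brouwer degree. Several ingredients come from earlier work. The planar pieces of
our graphs are mostly supplied by Gendron-Tahar, and vertices are broken up in the
spirit of \cite[Section 4]{SCLX}. Surfaces glued from half-planes were constructed
in every conformal class by Gupta \cite{Gu}, without prescribing the orders of the
zeroes. Quasiconformal errors supported on sets of small area, corrected by a
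fixed point argument, appear in Bishop-Rempe \cite{BR}. The decomposition into
strips in Section \ref{sec:main} is of the kind used by Giddings-Wolpert
\cite{GW}. For the algebraic problem, in which no condition is put on the residues
or the trajectories, see Bud \cite{Bud}.

Section \ref{sec:graphs} collects the operations on ribbon graphs that we need and
estimates their effect on the conformal structure. Theorems \ref{thm:main},
\ref{thm:uniform} and \ref{thm:sharp} are proved in Sections \ref{sec:main},
\ref{sec:uniform} and \ref{sec:sharp}, respectively.

\section{Metric ribbon graphs and Teichm\"uller space}\label{sec:graphs}
All ribbon graphs are connected. The {\it order} of a vertex is its valency minus
two. Attaching a half-infinite flat cylinder along each face of a metric ribbon
graph $\Gamma$ gives a compact Riemann surface $Y(\Gamma)$ with the quadratic
differential $d\zeta^2$, where $\zeta$ is the flat coordinate. If all the orders
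are positive, this is a Strebel differential, and every Strebel differential
arises in this way \cite{St}. Its zero partition consists of the orders of the
vertices, and its residue vector is $1/2\pi$ times the vector of perimeters of the
faces. Rescaling $\Gamma$ does not change $Y(\Gamma)$, so we shall prescribe
perimeters instead of residues.

\begin{lem}\label{lem:onto}
If $\Gamma$ has only one face or has a vertex of odd order, then the linear map
from edge lengths to perimeters is surjective.
\end{lem}

\begin{proof}
A linear relation among the perimeters assigns numbers to the faces so that the
numbers on the two sides of each edge add up to zero. Under either hypothesis one
of the numbers vanishes, and by connectedness all of them do.
\end{proof}

We use the following two cases of the genus zero classification of Gendron-Tahar.

\begin{thm}[{\cite{GT2}, \cite[Theorem 3.2 and Section 3.3]{GT3}}]\label{thm:GT}
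Let $k_1,\dots,k_s\geq-1$ be nonzero integers with sum $2p-4$, and let
$\beta\in(\R_{>0})^p$, $p\geq1$. There is a planar metric ribbon graph with
vertices of orders $k_1,\dots,k_s$ and perimeter vector $\beta$ in each of the
following cases:
\begin{itemize}
\item[\rm(a)] at least four of the $k_i$ are odd;
\item[\rm(b)] $s=3$, the numbers $k_1,k_2$ are odd, and $\beta$ is not
proportional to a vector of positive integers with sum at most $k_1+k_2+2$.
\end{itemize}
\end{thm}

Suppose that $k\geq1$ extra half edges, called {\it legs}, are attached to vertices
of $\Gamma$ inside one face, and that $\Delta$ is a planar graph with a vertex $v$
of valency $k$. We {\it graft} $\Delta$ into that face by removing a small disc
around $v$ from the sphere, filling the face with the remaining disc, and
identifying the half edges at $v$ with the legs. The genus is unchanged, and all
edges keep their lengths. The old face is replaced by the faces of $\Delta$, and
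each corner of $\Delta$ at $v$ acquires the boundary arc of the old face between
two consecutive legs.

Let $\T$ be the Teichm\"uller space of genus $g$, and let $d$ be its complex
dimension. Thus $d=3g-3$ for $g\geq2$ and $d=1$ for $g=1$. Fix a marking of $X$.
The real covectors at $X$ are the functionals $\Re\langle\,\cdot\,,\phi\rangle$,
where $\phi$ runs over the space $Q(X)$ of holomorphic quadratic differentials and
$\langle\mu,\phi\rangle=\iint\mu\phi\,dx\,dy$.

Let $Y\in\T$, choose finitely many disjoint closed coordinate discs $\{|w|\leq1\}$
in $Y$, and let $Y^r$ be the complement of the smaller discs $\{|w|\leq r\}$. If
$Y^r$ is embedded in another compact surface of genus $g$, then the images of the
circles $|w|=1$ bound discs. So an orientation preserving embedding defines a
marking of that surface.

\begin{lem}\label{lem:fill}
{\rm(a)} If $Y^r$ embeds conformally in $Y'$ of genus $g$, then the Teichm\"uller
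distance from $Y$ to $Y'$ is $O(r^2)$ as $r\to0$, with an absolute constant.

{\rm(b)} Let $r_\nu\to0$, and let $Y^{r_\nu}\to Y_\nu$ be $K$-quasiconformal
embeddings in surfaces of genus $g$, with $K$ fixed. If their Beltrami
coefficients tend to zero almost everywhere, then $Y_\nu\to Y$ in $\T$.
\end{lem}

\begin{proof}
(a) Uniformize the disc in $Y'$ bounded by the image of $|w|=1$, with the origin
outside the image of $Y^r$. By reflection, the embedding becomes a univalent
function $h$ without zeroes on $r<|w|<1/r$, preserving the unit circle. Koebe's
theorem gives $|wh'/h|\leq8$ for $2r\leq|w|\leq1/(2r)$. Hence
$wh'/h=1+\sum_{j\neq0}c_jw^j$ with $c_{-j}=\bar c_j$ and $|c_j|\leq8(2r)^{|j|}$.
On $1/2\leq|w|\leq2$ it follows that
\[ h(w)=e^{i\theta}\,\frac{w-\bar c_1}{1-c_1w}+O(r^2),\qquad \theta\in\R . \]
Up to a M\"obius transformation of the disc, $h$ therefore restricts to a
diffeomorphism of the unit circle with angular derivative $1+O(r^2)$. Its radial
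extension is $(1+O(r^2))$-quasiconformal.

(b) Extend the Beltrami coefficients by zero. They define surfaces $Y'_\nu$, which
tend to $Y$ because solutions of the Beltrami equation are continuous under
bounded convergence almost everywhere \cite{AB}. In $Y'_\nu$ the removed discs are
surrounded by annuli whose moduli tend to infinity, so they lie in coordinate
discs whose radii tend to zero. Now apply (a) to $Y'_\nu$ and $Y_\nu$.
\end{proof}

\begin{defn}
Let $B$ be a closed ball of dimension $2d$. A continuous map $\Phi:B\to\T$
{\it surrounds} $X$ if $X\notin\Phi(\partial B)$ and the Brouwer degree of $\Phi$
at $X$ is nonzero. The pair $(\alpha,\lambda)$ is {\it stably realized} on $X$ if
there is a marked ribbon graph with vertex orders $\lambda$, and a continuous
family $\Gamma_t$, $t\in B$, of metrics on it with perimeter vector $\alpha$, such
that $t\mapsto Y(\Gamma_t)$ surrounds $X$.
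\end{defn}

A map which surrounds $X$ takes the value $X$, so a stably realized pair is
realized. Surrounding persists under uniformly small changes of $\Phi$ and small
changes of $X$.

\begin{lem}\label{lem:surgery}
Let $(\alpha,\lambda)$ be stably realized on $X$, where $n=1$ or $\lambda$ has an
odd part, and let $m$ be a part of $\lambda$. Each of the following operations
produces a pair which is stably realized on $X$.
\begin{itemize}
\item[\rm(a)] Replace $m$ by two positive integers with sum $m$.
\item[\rm(b)] Replace $m$ by $m',b_1,b_2,b_3$ and $\alpha$ by $(\alpha,\beta)$.
Here $m'-m\geq3$ and $b_1,b_2,b_3\geq1$ are odd, and $\beta\in(\R_{>0})^p$ is
arbitrary, with $2p=m'-m+b_1+b_2+b_3$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), break the vertex of order $m$ into two vertices of the required orders,
joined by an edge of length $\eps$. For (b), attach a loop of length $\eps$ in one
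corner of this vertex and put $m'-m-2$ legs inside the loop. Graft into the loop a
planar graph with orders $(m'-m-4,b_1,b_2,b_3)$ and perimeter vector $\beta$,
which exists by Theorem \ref{thm:GT}(a). In both cases the perimeters are correct
up to $O(\eps)$. By Lemma \ref{lem:onto} we make them exact by changing the
lengths of the old edges and of the grafted edges by $O(\eps)$. Call the result
$\Gamma_{t,\eps}$.

Map each edge of $\Gamma_t$ affinely to the same edge of $\Gamma_{t,\eps}$. On the
boundary circle of an old face, keep these maps outside the
$\sqrt\eps$-neighborhoods of the corners, and interpolate affinely on those
neighborhoods. This is a circle homeomorphism with slopes $1+O(\sqrt\eps)$. Extend
it to the cylinder by preserving heights. We get a
$(1+O(\sqrt\eps))$-quasiconformal embedding in $Y(\Gamma_{t,\eps})$ of the
complement of the $2\sqrt\eps$-neighborhoods of the vertices in $Y(\Gamma_t)$. The
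same construction compares $\Gamma_t$ with $\Gamma_{t_\nu,\eps_\nu}$ whenever
$t_\nu\to t$ and $\eps_\nu\to0$, with dilatation tending to one. By Lemma
\ref{lem:fill}, $Y(\Gamma_{t,\eps})\to Y(\Gamma_t)$ uniformly on $B$. So the new
family surrounds $X$ for small $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Put $L=g+1+d$ and $E=L+2g-1=3g+d$. Note that $L+2=\max(4g,5)$ and $L\geq2g+1$. We
shall choose a meromorphic function $f$ on $X$ with a single pole, of order $L$.
The function $e^{Tf}$ has $L$ logarithmic singularities over $0$. The idea is
that, for large $T$, these can be replaced by $L$ vertices of arbitrary large
valencies with little change in the conformal structure.

\begin{lem}\label{lem:f}
There is a meromorphic function $f$ on $X$ with a single pole $P$, of order $L$,
such that $df$ has $E$ simple zeroes $s_1,\dots,s_E$ and the following hold.
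\begin{itemize}
\item[\rm(i)] The critical values $v_e=f(s_e)$ have distinct real parts and
distinct imaginary parts.
\item[\rm(ii)] If $\phi\in Q(X)$ and all the residues
$\rho_e(\phi)=\operatorname{Res}_{s_e}(\phi/df)$ are real, then $\phi=0$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $P$ so that no nonzero holomorphic 1-form vanishes to order $g$ at $P$, and
no nonzero $\phi\in Q(X)$ vanishes to order $d$ at $P$. This excludes only the
zeroes of two Wronskians. By Riemann-Roch there is a function $f_0$ with polar
divisor $(g+1)P$. Since $LP$ is very ample, a general function $f_1$ with polar
divisor $LP$ has no critical point in common with $f_0$ in $X\setminus\{P\}$, and
separates the points of a given unramified fiber of $f_0$. Then $(f_0,f_1)$ is
injective outside a finite set.

Put $f_\tau=f_0+\tau f_1$ for small $\tau$, and $\psi=-df_0/df_1$. The function
$\psi$ vanishes at the $3g$ zeroes of $df_0$, counted with multiplicity, and to
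order $d$ at $P$. Let $\Omega$ be a small open sector with vertex $0$. For
$\tau\in\Omega$, the form $df_\tau=(\tau-\psi)\,df_1$ has $E$ simple zeroes
$s_e(\tau)$, which are nonconstant holomorphic functions of $\tau$. As $\tau\to0$,
the first $3g$ of them tend to the zeroes of $df_0$, and the last $d$ tend to $P$.
Write the residue map of $f_\tau$ accordingly as
\[ \rho^\tau=(A_\tau,C_\tau):Q(X)\longrightarrow\C^{3g}\oplus\C^d . \]

\noindent{\sc Claim.} {\it For small $\tau$ the map $C_\tau$ is invertible, and
$C_\tau\to0$ as $\tau\to0$. Moreover, $|A_\tau\phi|\geq c\|\phi\|$ with $c>0$
independent of $\tau$.}

\smallskip
If $C_\tau$ were singular along a sequence $\tau\to0$, a limit of unit vectors in
the kernels would vanish to order $d$ at $P$, which is impossible. Next,
$\rho_e^\tau(\phi)$ is the value at $s_e(\tau)$ of the function
$-\phi/(d\psi\,df_1)$, which vanishes at $P$ to order at least $g+3$. So
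$C_\tau\to0$. Finally, suppose that $\tau_\nu\to0$, $\phi_\nu\to\phi\neq0$ and
$A_{\tau_\nu}\phi_\nu\to0$. The residue theorem gives $\oint z^j\phi/df_0=0$ for
all $j\geq0$ on a small circle around each zero of $df_0$. Then $\phi/df_0$ is a
nonzero holomorphic 1-form vanishing to order at least $g+2$ at $P$. This
contradiction proves the claim.

\smallskip
Fix a small $\sigma\in\Omega$ and suppose that
$\rho^\tau(\phi)=\overline{\rho^\sigma(\phi')}$. As $\tau\to0$, the last $d$
coordinates give $\|\phi'\|=o(\|\phi\|)$, and the first $3g$ give
$\|\phi\|=O(\|\phi'\|)$. So $\phi=\phi'=0$ if $\tau$ is small enough. In other
words, the $E\times2d$ matrix $(\rho^\tau,\overline{\rho^\sigma})$ has rank $2d$
for some $\tau,\sigma\in\Omega$. Its minors are holomorphic in
$(\tau,\bar\sigma)$, and a function of this kind which vanishes for $\sigma=\tau$
vanishes identically. Therefore $(\rho^\tau,\overline{\rho^\tau})$ has rank $2d$
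on a nonempty open subset of $\Omega$. There $f_\tau$ satisfies (ii).

The critical value $f_\tau(s_e(\tau))$ has derivative $f_1(s_e(\tau))$. If two
critical values agreed for all $\tau$, then $(f_0,f_1)$ would identify the two
critical points for all $\tau$, which is impossible. So we may choose $\tau$ with
(ii) and with distinct critical values. Multiplying $f_\tau$ by a general complex
number gives (i) and preserves (ii).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.} We first find an integer $M$ such
that
\begin{equation}\label{eq:goal}
\begin{gathered}
\big(\alpha,(\mu_1,\dots,\mu_L,b_1,b_2)\big)\ \text{is stably realized on every
surface near $X$}\\
\text{for all $\alpha$, all $\mu_i\geq M$ and all odd $b_1,b_2\geq1$,}
\end{gathered}
\end{equation}
where $\sum\mu_i+b_1+b_2=2n+4g-4$ and the neighborhood depends only on $X$.

\step{Step 1.}{A ball around $X$, and a graph.} For small $t\in\R^E$, let
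$f_t:X_t\to\overline\C$ now denote the branched cover obtained from $f$ by moving
each critical value $v_e$ to $v_e+t_e$. Varying $t_e$ reglues a disc around $s_e$
by the flow of $\partial/\partial f$. Hence
$\langle\partial X_t/\partial t_e,\phi\rangle=c_0\,\rho_e(\phi)$ at $t=0$, with a
universal constant $c_0\neq0$. If all these numbers have zero real part, then (ii)
applied to $ic_0\phi$ gives $\phi=0$. So $t\mapsto X_t$ is a submersion at $0$. We
fix a small ball $B$ centered at $0$, in a subspace of dimension $2d$, on which
this map is an embedding and the numbers $\Re v_e+t_e$ remain distinct. Then
$t\mapsto X_t$ surrounds $X$.

Four half-lines on which $\Im f$ is constant start at each $s_e$. They go
alternately to the left and to the right, and by (i) they all run to $P$. We call
them {\it separatrices}. They cut $X\setminus\{P\}$ into horizontal strips and
half-planes in the coordinate $f$. Each boundary line of a piece consists of a
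left and a right separatrix of one critical point. The surface $X_t$ is glued from
the same pieces in the same pattern, with $s_e$ moved to the abscissa
$\Re v_e+t_e$.

For large $R$, the set $\{\Re f<-R\}$ consists of $L$ left half-planes. Place a
vertex in each of them. Join the two left separatrices of each $s_e$ to the
vertices of the left half-planes which they enter, to form an edge $e$. By Morse
theory for $\Re f$, the resulting graph $\Gamma$ is a deformation retract of
$X\setminus\{P\}$. It is thus a ribbon graph of genus $g$ with one face. The half
edges at a vertex are linearly ordered by $\Im f$. A corner $c$ between
consecutive half edges will be called {\it inner}; it corresponds to a strip, of
width $w_c>0$. The remaining corner at the vertex will be called {\it outer}; it
corresponds to one upper and one lower half-plane.

\step{Step 2.}{Lengths and legs.} Let $T$ be large and let $\mu_i\geq T^2$. Give
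the edge $e$ the length
\[ l_e(t)=2\exp\big(T(\Re v_e+t_e)\big). \]
Put $k_c=\lfloor Tw_c/\pi\rfloor$ legs in each inner corner $c$. In the outer
corner $c$ of the $i$-th vertex put the number $k_c\geq T^2-O(T)$ of legs which
makes the order of that vertex equal to $\mu_i$. The total number of legs is the
even number
\[ k=\sum(\mu_i+2)-2E=2n-2-b_1-b_2\geq4 . \]
Let $\kappa_0,\dots,\kappa_{k-1}$ be the lengths of the boundary arcs of the face
between consecutive legs; each is zero or one of the $l_e$. We shall need
\begin{equation}\label{eq:alt}
\sum_i(-1)^i\kappa_i<0\qquad\text{for all }t\in B .
\end{equation}

The sum equals $\sum_e\sigma_el_e$, where $\sigma_e=\pm2$ if an even number of legs
separates the two sides of $e$ along the face, and $\sigma_e=0$ otherwise. Suppose
that all the $\sigma_e$ vanish. For an inner corner $c$, let $\gamma_c$ be the
closed walk along the face from the outer corner of the same vertex to $c$. Some
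$\gamma_c$ is nonzero as a chain modulo $2$. Otherwise the chain traced from a base
corner to any corner at a vertex $v$ would be a chain $z(v)$ depending only on
$v$. Each edge $vv'$ would then equal $z(v)+z(v')$, and $\Gamma$ would have no
cycles, whereas $g\geq1$. So some $\gamma_c$ runs exactly once along some edge $e$.
Moving one leg from the outer corner to $c$ makes $\sigma_e\neq0$.

We may thus assume that some $\sigma_e$ is nonzero. For large $T$, the longest
edge with $\sigma_e\neq0$ dominates the sum on all of $B$. After shifting the
indices $i$ by one if necessary, we have \eqref{eq:alt}.

\step{Step 3.}{Comparison with $X_t$.} Extend the legs to infinite rays. Attach a
Euclidean half-plane along each line formed by two consecutive legs and the arc
between them. Call the resulting open surface $S_t$.

Cut $S_t$ along the edges of $\Gamma$ and along the half-lines perpendicular to
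them at their midpoints. There is one piece for each corner $c$. It consists of
$k_c-1$ half-planes and two quadrants, whose apexes are the midpoints of the edges
bounding $c$. Open each quadrant to a half-plane by doubling the polar angle at
its apex and preserving the distance to the apex. This map is 2-quasiconformal and
preserves length on the boundary. It turns the piece into a sector of angle
$\pi(k_c+1)$ centered at the vertex.

In the coordinate $T^{-1}\log$, this sector is a horizontal strip of width
$\pi(k_c+1)/T$. The midpoint of $e$ has abscissa $\Re v_e+t_e$. A half of $e$ lies
to its left and a perpendicular lies to its right, and all gluings preserve the
abscissa. This is the gluing pattern of $X_t$, with half edges in place of left
separatrices and perpendiculars in place of right separatrices.

For an inner corner the width is $w_c+O(1/T)$, and we map the corresponding strip
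of $X_t$ onto this strip by a vertical stretch. For an outer corner the width
exceeds $2T$. We embed by translations the parts of the two corresponding
half-planes of $X_t$ which lie within distance $T$ of their boundaries. For large
$T$ these maps fit together to a 3-quasiconformal embedding
\begin{equation}\label{eq:emb}
\{x\in X_t:|f_t(x)|<T/2\}\longrightarrow S_t
\end{equation}
with bounded image. Its Beltrami coefficient is $O(1/T)$ at all points whose
$|df_t|$-distance from the separatrices exceeds $4/T$. These estimates do not
depend on the $\mu_i$. The complement of the domain of \eqref{eq:emb} is a disc
which shrinks to the pole as $T\to\infty$.

Apply Lemma \ref{lem:fill}(b) to arbitrary sequences $T_\nu\to\infty$ and
$t_\nu\to t$, after composing with diffeomorphisms $X_t\to X_{t_\nu}$ which tend to
the identity. We conclude that {\it any} compact surface of genus $g$ which
contains the image of \eqref{eq:emb} conformally is at distance $o(1)$ from $X_t$
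as $T\to\infty$, uniformly in $t$ and in the $\mu_i$. Fix an integer $T$ so large
that every continuous family of such surfaces over $B$ surrounds all points of a
fixed neighborhood of $X$. Put $M=T^2$.

\step{Step 4.}{Closing up the graph.} Multiply the lengths $l_e$ by a small
$\eps>0$. We shall graft into the face of $\Gamma$ a planar graph $\Delta$ with
three vertices, of orders $k-2$, $b_1$ and $b_2$. Its edge lengths will depend
continuously on $t$ and will satisfy two conditions.
\begin{itemize}
\item After grafting, the perimeter vector is $\alpha$.
\item The edges at the vertex of order $k-2$ have lengths bounded below as
$\eps\to0$.
\end{itemize}
By the second condition, for small $\eps$ the new surface contains a rescaled copy
of the image of \eqref{eq:emb}. So \eqref{eq:goal} will follow from Step 3.

\medskip\noindent{\bf Case 1.} Suppose that $\alpha$ is not proportional to a
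vector of positive integers with sum at most $b_1+b_2+2$. Theorem \ref{thm:GT}(b)
gives $\Delta$ with perimeter vector $\alpha$. Grafting changes the perimeters by
$O(\eps)$, and we correct this by applying Lemma \ref{lem:onto} to $\Delta$.

\medskip\noindent{\bf Case 2.} Suppose, after rescaling, that the $a_j$ are
integers with sum $S\leq b_1+b_2+2$. A planar graph with these perimeters need not
exist, and we make use of \eqref{eq:alt}. We draw the dual graph $G$ of $\Delta$.
It must have $n$ vertices and three faces, of degrees $k$, $b_1+2$ and $b_2+2$. The
perimeter of a face of $\Delta$ becomes the {\it weight} of a vertex of $G$, that
is, the sum of the lengths of the edges at it.

Put $W=2n-S$, so that $k\leq W\leq n$. Since $6\leq2W+2-k\leq b_1+b_2+4$, there are
odd numbers $p_1,p_2$ with
\[ 3\leq p_i\leq b_i+2,\qquad p_1+p_2=2W+2-k . \]
By symmetry we may assume that $p_1\leq p_2$. Draw a cycle $Z$ with vertices
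$z_0,\dots,z_{k-1}$. Outside $Z$ draw a path of $p=W-k+1$ edges, which starts at
$z_0$ and passes through $W-k$ new vertices. If $p_1<p$, let its last edge return
to one of the new vertices and close a cycle of length $p_1$. If $p_1\geq p$, let
it end at $z_{p_1-p}$; note that $p_1-p\leq k/2$. In both cases we get a plane
graph with $W$ vertices and faces of degrees $k,p_1,p_2$.

We choose lengths so that $z_i$ has weight $1-\eps\kappa_i$ and the new vertices
have weight $1$. Put $\delta=-\eps\sum(-1)^i\kappa_i$, which is small and positive.
Starting at $z_0$, give the edges of the path the lengths $x,1-x,x,\dots$. Since
$k$ is even, the linear equations for the edges of $Z$ are solvable if and only if
the weights still needed at the $z_i$ have alternating sum zero. We arrange this
as follows.
\begin{itemize}
\item If $p_1<p$, take $x=\delta$, and use the alternating lengths only until the
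path reaches the odd cycle. If the last length used is $y$, give the edges of that
cycle the lengths $\frac{1-y}2,\frac{1+y}2,\dots,\frac{1-y}2$. The edges of $Z$ can
be given lengths $\frac12+O(\eps)$.
\item If $p_1\geq p$ and $p$ is odd, both ends of the path have even index. Take
$x=\delta/2$. Again the edges of $Z$ can be given lengths $\frac12+O(\eps)$.
\item If $p_1\geq p$ and $p$ is even, the ends of the path divide $Z$ into two arcs
of odd length. Take $x=(1+\delta)/2$. On each arc the edges can be given the
lengths $\frac14,\frac34,\dots,\frac14$, up to $O(\eps)$.
\end{itemize}
All lengths are positive and can be chosen continuously in $t$. Grafting adds
$\eps\kappa_i$ to the weight of $z_i$. With this contribution included, all $W$
weights equal $1$.

Now treat the entries $a_j\geq2$ in turn. For each of them choose a vertex of
weight $1$, and attach to it $a_j-1$ new leaves by edges of length $1$. This adds
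$S-n=n-W$ vertices in all, and the vector of weights becomes $\alpha$. We must place
$(b_i+2-p_i)/2$ of the new edges in the face of degree $p_i$; these two numbers add
up to $n-W$. To do so, choose three distinct vertices $y_0,y_1,y_2$ such that $y_0$
lies on both odd faces and $y_i$ lies on the $i$-th one. Work first in the first
face, starting at $y_1$ and then always using a leaf just created. When the next
entry would exceed the quota of that face, treat it at $y_0$ and divide its leaves
between the two faces so that the quota is met. Treat the remaining entries in the
second face, starting at $y_2$. The resulting graph $G$ has the required faces and
weights, and the edges of $Z$ are longer than $1/5$. This proves \eqref{eq:goal}.

\step{Step 5.}{Conclusion.} Put $N=LM+2$. The partition $\lambda$ has two odd parts
$b_1,b_2$. Under either (a) or (b), the other parts can be divided into $L$ groups
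with sums $\mu_i\geq M$. Apply \eqref{eq:goal}, and then split each $\mu_i$ into
its parts by Lemma \ref{lem:surgery}(a). The same $N$ works in a neighborhood of
$X$, which gives the statement about compact sets. \hfill$\square$

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}
Here we start from a graph which gives $X$ exactly, and hide all but one of the
faces in small discs. Choose $P\in X$. By Strebel's theorem
\cite[Theorem 23.5]{St}, we have $X=Y(\Gamma)$ for a graph $\Gamma$ with one face,
centered at $P$ and of perimeter $1$. If $\Gamma$ has $V$ vertices, of valencies
$k_v\geq3$, then $\sum(k_v-2)=4g-2$. Varying the edge lengths of $\Gamma$ need not
fill a neighborhood of $X$, so we first supply the missing directions.

Write the face as $(\R/\Z)\times[0,\infty)$, with coordinate $\zeta=x+iy$. For a
boundary point $x$ which is not a corner, let $x^*$ be the boundary point glued to
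it. For $\phi=h\,d\zeta^2\in Q(X)$, let $H$ be the primitive of $h\,d\zeta$ on the
face which vanishes at $P$, and put $U_\phi=\Im H$. Define $\xi_x\in T_X\T$ by
\[ \Re\langle\xi_x,\phi\rangle=-\tfrac12\,U_\phi(x)\qquad\text{for all }\phi\in Q(X). \]
The flat coordinates on the two sides of an edge $e$ are related by
$\zeta^*=-\zeta+{\rm const}$. So $dH=\phi/d\zeta$ continues across $e$ as $-dH$, and
$\eta_e=\xi_x+\xi_{x^*}$ depends only on the edge $e$ containing $x$.

\begin{lem}\label{lem:span}
There are $r\leq4g-2-V$ boundary points $x_1,\dots,x_r$, lying over distinct
interior points $R_1,\dots,R_r$ of edges, such that the vectors $\eta_e$ and
$\xi_{x_j}$ span $T_X\T$ over $\R$.
\end{lem}

\begin{proof}
At a corner $\zeta_0$ of a vertex of valency $k$, use the coordinate $z$ on $X$
with $\zeta-\zeta_0=z^{k/2}$. Then
\begin{equation}\label{eq:H}
dH=\sum_{j\geq2}c_j\,z^{\,j-1-k/2}\,dz .
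\end{equation}
Thus $H=O(|\zeta-\zeta_0|^{-\theta})$ for some $\theta<1$. So $H$ lies in the Hardy
space $H^1$ of the face, and $U_\phi$ is the Poisson integral of its boundary
values. If these vanish, then $\phi=0$. Hence the vectors $\xi_x$ span $T_X\T$.

Now let $\phi$ annihilate all the $\eta_e$. Then $U_\phi$ continues harmonically
across every edge as $-U_\phi$, so $|U_\phi|$ is subharmonic on $X$ away from the
vertices. Choose one corner at each vertex, and consider there the coefficients
$c_j$ of \eqref{eq:H} with $2\leq j\leq k/2$. If $k$ is even, the continuation of
$U_\phi$ around the vertex is single-valued, so $c_{k/2}$ is purely imaginary. For
either parity these coefficients amount to $k-3$ real numbers. If they vanish at
every vertex, then $|U_\phi|$ is bounded, hence constant, hence zero. So the
annihilator of the $\eta_e$ has dimension at most $\sum(k_v-3)=4g-2-V$.

Choose the $\xi_{x_j}$ to be a basis of $T_X\T$ modulo the span of the $\eta_e$.
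The points $R_j$ are distinct, because $\xi_{x^*}=-\xi_x$ in this quotient.
\end{proof}

For real vectors $u=(u_e)$ and $s=(s_j)$ with $|(u,s)|\leq1$, define a graph
$\Gamma_\eps(u,s)$ as follows. Change the length of each edge $e$ by $\eps u_e$,
at a fixed interior point different from the $R_j$. Replace the segment of length
$2\eps$ centered at $R_j$ by a bigon, whose edge on the side of $x_j$ has length
$\eps(2+s_j)$ and whose other edge has length $2\eps$.

\begin{lem}\label{lem:var}
Attach a half-infinite cylinder along the large face of $\Gamma_\eps(u,s)$, and
complete it to a compact Riemann surface $Y$ by filling the bigons with discs in
any way. Then, in a chart of $\T$,
\[ Y=X+\eps\Big(\sum_eu_e\eta_e+\sum_js_j\xi_{x_j}\Big)+o(\eps), \]
uniformly in $(u,s)$ and in the fillings.
\end{lem}

\begin{proof}
Away from the bigons, $Y$ is obtained from $X$ by cutting along finitely many
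vertical rays $\{x\}\times[0,\infty)$ and inserting strips of signed widths
$\delta_x$. The width is $\eps u_e$ for the two rays from the chosen point of $e$,
and $\eps s_j$ for the ray from $x_j$. Around the $j$-th bigon, the flat
coordinate centered at $R_j$ therefore has as its holonomy a real translation
$\delta=\pm\eps s_j$. For a small fixed $\rho$, the formula
\[ \zeta=z+\frac{\delta}{2\pi i}\log z \]
identifies $\{\eps^{2/3}<|z|<\rho\}$ conformally with an annulus around the bigon.
Indeed, on this annulus slit along a radius, $d\zeta/dz=1+O(\eps^{1/3})$ and
$|\zeta-z|=o(|z|)$. Let $Y'$ be the surface obtained by filling each such annulus
with the disc $\{|z|\leq\eps^{2/3}\}$. By Lemma \ref{lem:fill}(a), the distance from
$Y$ to $Y'$ is $O(\eps^{4/3})$.

The surface $Y'$ is obtained from $X$ by regluing fixed charts with maps which
depend analytically on the numbers $\delta_x$. The regluing takes place along
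small circles around the $R_j$ and $P$, and along the parts of the rays outside
these circles. So $Y'$ is a smooth function of $(\delta_x)$. Its derivative at $0$
pairs with $\phi$ by integrating along the cuts the contraction of $\phi$ with the
infinitesimal gluing field. The result is independent of the radius $\rho$ of the
circles. The circles contribute $O(\rho|\log\rho|)$, so we may let $\rho\to0$ and
keep only the rays. A ray contributes as a horizontal stretch concentrated on it,
namely
\[ \frac{\delta_x}2\int_0^\infty h(x+iy)\,dy=\frac{i\,\delta_x}2\,H(x). \]
The real part is $-\frac12\delta_xU_\phi(x)$. Hence
$Y'=X+\sum\delta_x\xi_x+O(\eps^2)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:uniform}.} Reserve six odd parts of
$\lambda$ for each bigon, and $k_v+4$ odd parts for each vertex $v$ of $\Gamma$.
This is possible because
\[ 6r+\sum_v(k_v+4)=4g-2+6(V+r)\leq7(4g-2)=28g-14 . \]
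The number of reserved parts is even, so the remaining parts have even sum. Merge
all of them into one reserved part, which stays odd. By Lemma
\ref{lem:surgery}(a) it is enough to realize this coarser partition stably. So we
assume that all parts are reserved.

Let $m_1,\dots,m_6$ be the parts reserved for one bigon. Put $m_1-1$ legs inside
the bigon at one of its vertices and $m_2+m_3-1$ legs at the other. These vertices
now have orders $m_1$ and $m_2+m_3$, and the number of legs is odd. Graft into the
bigon a planar graph with the four odd orders
\[ m_1+m_2+m_3-4,\quad m_4,\quad m_5,\quad m_6 . \]
By Theorem \ref{thm:GT}(a), its $\frac12(m_1+\dots+m_6)$ perimeters may be taken to
be any unused entries among $a_2,\dots,a_n$. Do this for every bigon. Rescale
$\Gamma_\eps(u,s)$ so that the large face has perimeter $a_1$, and correct the
errors $O(\eps)$ in the other perimeters by applying Lemma \ref{lem:onto} to the
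grafted graphs.

By Lemma \ref{lem:span}, the linear map
$(u,s)\mapsto\sum u_e\eta_e+\sum s_j\xi_{x_j}$ is onto. Restrict $(u,s)$ to the unit
ball $B$ of a complement of its kernel. By Lemma \ref{lem:var}, the map
$\eps^{-1}(Y-X)$ converges uniformly on $B$ to a linear isomorphism. So our family
surrounds $X$ for small $\eps$. Its graph has one face if $r=0$, and has a vertex
of odd order otherwise.

Next apply Lemma \ref{lem:surgery}(b) at each vertex $v$ of $\Gamma$. Here
$m=k_v-2$, the number $m'$ is the sum of $k_v+1$ of the parts reserved for $v$, and
$b_1,b_2,b_3$ are the other three. Then $m'-m$ is odd and at least $3$, as
required. We again take the new perimeters from the unused entries of $\alpha$.
The total number of faces is
\[ 1+\tfrac12\big((2n+4g-4)-(4g-2)\big)=n , \]
so each entry of $\alpha$ is used exactly once. Finally, split the merged parts by
Lemma \ref{lem:surgery}(a). \hfill$\square$

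\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
(a) There are finitely many ribbon graphs of genus $g$ with $\ell$ vertices and $n$
faces, and each has $\ell+n+2g-2$ edges. By Lemma \ref{lem:onto}, the metrics with
perimeter vector $\alpha$ on such a graph form a convex set of dimension at most
$\ell+2g-2$. Stretching the edges shows that $\Gamma\mapsto Y(\Gamma)$ is locally
Lipschitz. If $\ell<4g-4$, then $\ell+2g-2<6g-6$, so the image is a null set.

\medskip\noindent(b) Let $\mathcal E$ be the set of surfaces carrying a Strebel
differential with one pole and only zeroes of even order. Such a differential has
at most $2g-1$ zeroes, and we may normalize its residue to be $1$. By the count
above, $\mathcal E$ is a finite union of locally Lipschitz images of sets of
dimension at most $4g-3<6g-6$. So it is a null set.

Suppose that $X$ carries Strebel differentials $q_\nu$ with $n$ poles and only
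zeroes of even order, whose residue vectors tend to $(1,0,\dots,0)$. We must show
that $X\in\mathcal E$. Each $q_\nu$ becomes a square $\omega_\nu^2$ on an unramified
double cover of $X$. After passing to a subsequence, we may assume that this cover
$\hat X$ is independent of $\nu$ and that the poles of $\omega_\nu$ converge, with
fixed signs of the residues. The cover is connected, for otherwise the residue
theorem would give $\sum\pm a_j=0$.

The form $\omega_\nu$ has real periods \cite[Lemma 3.1]{SCLX}. Let
$u_\nu=\Im\int\omega_\nu$, normalized to be odd under the covering involution. Its
zero set is the preimage $\hat\Gamma_\nu$ of the critical graph. This graph cuts
$\hat X$ into discs, so it is connected and is not contained in a disc.

A form with simple poles and real periods is determined by its poles and residues.
It depends linearly on the residues and continuously on the poles. So, away from
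the limits of the poles, $\omega_\nu\to\omega$ and $u_\nu\to u=\Im\int\omega$ locally
uniformly. Here $\omega$ has real periods and exactly two poles, which lie over one
point of $X$.

Suppose that $\omega$ has a zero $Q$ with $u(Q)\neq0$. Choose a small disc $D$ around
$Q$ which contains no pole of $\omega$, and whose boundary avoids the limits of the
poles and the zeroes of $u$ and $\omega$. For large $\nu$ the graph
$\hat\Gamma_\nu$ misses $\partial D$, and therefore misses $D$. But the argument
principle shows that $\omega_\nu$ has a zero in $D$, and all its zeroes lie on
$\hat\Gamma_\nu$. This is a contradiction.

Thus $u$ has no critical point outside its zero set. It follows that $\{u>0\}$ is a
single half-infinite cylinder around one pole, and that the involution exchanges
it with $\{u<0\}$. So $\omega^2$ descends to a Strebel differential on $X$ with one
pole. Its zeroes have even order because the cover is unramified. Hence
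$X\in\mathcal E$. \hfill$\square$

\end{document}
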